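\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cc}{\subset\!\subset}
\newcommand{\wire}{\mathbf{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}:}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
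\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Semilinear problems with a spanning constraint]{A short proof of regularity and existence for semilinear problems with a spanning constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Novack, Restrepo and Skorobogatova on semilinear energies minimized among functions whose $1$-level set spans a wire frame: minimizers exist, are locally Lipschitz, and have free boundaries which are analytic outside a set of codimension two. The proof rests on one observation. If $u$ is a minimizer and, in a ball, the sign of $1-u$ is reversed outside one connected component of $\{u<1\}$, then the result is a supersolution. The Lipschitz bound follows from this by the mean value inequality, and existence is obtained without leaving the class of continuous competitors. Neither a lower frequency bound nor a measure theoretic notion of spanning is needed.
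\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $n\ge1$, let $\wire\subset\R^{n+1}$ be compact, and let $\Om=\R^{n+1}\setminus\wire$. A {\bf spanning class} is a family $\C$ of smooth embedded loops in $\Om$ which contains every such loop homotopic in $\Om$ to one of its members. Following Harrison and Pugh \cite{HP16}, a set is {\bf $\C$-spanning} if it meets every loop of $\C$. Put
\[
\A=\big\{u\in C^0(\Om;[0,1]):\ \nabla u\in L^2_\loc(\Om),\ \{u=1\}\text{ is $\C$-spanning}\big\},
\]
and, for two potentials $F$ and $V$,
\[
\E(u)=\int_\Om|\nabla u|^2+F(u),\qquad \V(u)=\int_\Om V(u).
\]
This paper concerns the problems
\begin{align}
&\inf\big\{\E(u):\ u\in\A,\ u(x)\to0\text{ as }|x|\to\infty\big\},\label{P1}\\
&\inf\big\{\E(u):\ u\in\A,\ \V(u)=1\big\}.\label{P2}
\end{align}
For $F=0$, \eqref{P1} is a version of the minimal capacity problem of Evans \cite{Eva40} and Caffarelli \cite{Caf75}. Problem \eqref{P2} includes the Allen--Cahn approximation of Plateau's problem due to Maggi, Novack and Restrepo \cite{MNRa}. The existence and regularity theory for both was established by Novack, Restrepo and Skorobogatova \cite{NRS}.

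The difficulty is that lowering $u$ may destroy the spanning property. The Euler--Lagrange conditions used in \cite{NRS} make Almgren's frequency of $v=1-u$ almost monotone, but they are not known to bound it from below. That bound is obtained there by relaxing the problems, using the measure theoretic spanning of \cite{MNRa,MNRb}, and comparing with cup competitors. It gives H\"older continuity, which a blow-up argument improves to Lipschitz continuity. Restrepo \cite{Res26} has recently developed this last step for a wider class of stationary solutions, with H\"older continuity as a hypothesis. We take a different route, based on a stronger Euler--Lagrange inequality.

\subsection{Main results}
The hypotheses are those of \cite{NRS}:
\begin{align}
&F,V\in C^2([0,1];[0,\infty)),\tag{H1}\label{H1}\\
&F(0)=V(0)=0,\qquad F'(0)=V'(0)=F'(1)=V'(1)=0,\tag{H2}\label{H2}\\
&V\text{ is strictly increasing},\tag{H3}\label{H3}\\
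&V(t)/F(t)\to0\text{ as }t\to0^+,\tag{H4}\label{H4}
\end{align}
together with the following condition on the spanning class:
\begin{equation}\label{HC}
\begin{aligned}
&\text{$\C$ contains no loop which is contractible in $\Om$, and,}\\
&\text{if $n=1$, no loop homotopic in $\Om$ to a circle $\partial B_R$ with $\wire\subset B_R$.}
\end{aligned}
\end{equation}
We assume \eqref{H1}--\eqref{H3} and \eqref{HC} throughout. The two results below are \cite[Theorems 1.1 and 1.2]{NRS}.

\begin{theorem}[Regularity]\label{t:reg}
Let $u$ minimize \eqref{P1} or \eqref{P2}.

\smallskip
\noindent{\bf (i):} The function $u$ is locally Lipschitz in $\Om$.

\smallskip
\noindent{\bf (ii):} In each connected component of $\Om$ on which $u\not\equiv1$, the set $\{u=1\}$ has no interior points. It is the disjoint union of an analytic $n$-dimensional submanifold $\Rcal$ and a relatively closed set $\Scal$ with $\dim_{\mathcal H}\Scal\le n-1$. If $n=1$, then $\Scal$ is locally finite, and near each of its points $\{u=1\}$ consists of finitely many analytic arcs which meet there at equal angles.
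\end{theorem}

\begin{theorem}[Existence]\label{t:ex}
Problem \eqref{P2} has a minimizer if \eqref{H4} holds. Problem \eqref{P1} has a minimizer if
\begin{equation}\label{HF}
n\ge2\qquad\text{or}\qquad F(t_j)>0\text{ along some sequence }t_j\searrow0.
\end{equation}
\end{theorem}

\subsection{Discussion}

\subsubsection{Outline of the proofs}
Let $B\cc\Om$ be a ball and $A$ a connected component of $B\cap\{v>0\}$. Let $s_A$ equal $v$ in $A$ and $-v$ in the rest of $B$. If $\vphi\ge0$ has compact support in $B$, then the zero set of $|s_A+\vphi|$ is again spanning, because a loop which avoids it can be rerouted through $A$ (Lemma \ref{l:reroute}). Hence minimizers satisfy
\begin{equation}\label{e:key}
\Delta s_A\le f(s_A)\qquad\text{in }B,
\end{equation}
where $f$ is an odd Lipschitz function determined by the potentials. We use this inequality in three ways.

First, it makes the difference between $v$ and a translate of $v$, measured with the functions $s_A$, a subsolution. This gives the Lipschitz estimate at once (Section \ref{s:lip}).

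Second, near a flat point it traps all but two components in a thin slab between a supersolution and a subsolution, and a quadratic iteration shows that they are absent (Section \ref{s:fb}). This replaces the Reifenberg argument and the reflection principle of \cite{NRS}. The frequency is used only for unique continuation and for blow-ups, and no gap between its values is required.

Third, a version of \eqref{e:key} passes to limits of minimizing sequences. The limit $v$ is a subsolution, hence upper semicontinuous. It also lies above a supersolution which almost touches it at any prescribed point, hence it is lower semicontinuous (Section \ref{s:min}). So no relaxed problem is needed, and Theorem \ref{t:ex} is proved independently of Theorem \ref{t:reg}. Two routine estimates are left to Appendix \ref{s:app}.

\subsubsection{Further remarks}

\begin{remark}[Segregation problems and maps into trees]
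For a fixed finite number of densities, \eqref{e:key} is the extremality condition of Conti, Terracini and Verzini \cite{CTV05}; see the survey \cite{OV25}. It expresses that the components of $v$ form a harmonic map into a tree, up to the potential term. An analogy with segregation is pointed out in \cite{NRS}, where an obstacle is that there may be infinitely many components. Our contribution is to show that spanning minimizers and limits of minimizing sequences satisfy such inequalities, and to use them without ever counting components. Comparing a map with its translates is the idea behind the Lipschitz estimate of Korevaar and Schoen \cite{KS93}. Theorems like Theorem \ref{t:fb} for trees and partitions are in \cite{GS92,Sun03,CL08,TT12}, and Proposition \ref{p:clean} is a form of the clean-up lemma of \cite{CKL09}. None of these results is used below.
\end{remark}

\begin{remark}[Other borrowed ideas]
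Rerouting a loop inside a ball is the idea of \cite[Lemma 10]{DGM17}. The weighted frequency is in the style of \cite{KuN98}, and the dimension estimate is Almgren's stratification argument \cite[Section 3.4]{Sim96}. Lemma \ref{l:analytic} is a special case of a theorem of Koch and Nadirashvili \cite{KN15}, which we prove with Angenent's parameter trick \cite{Ang90}. From \cite{NRS} we take the double cover at planar singularities, the gluing of escaped volume by a maximum, and Lemma \ref{l:finite}. Apart from textbook material, we quote only the Hartman--Wintner expansion, which is stated in Section \ref{s:fb} and is used only for $n=1$.
\end{remark}

\begin{remark}[Scope]
The paper \cite{NRS} also treats non-minimizing stationary solutions under a lower frequency bound, and it proves a frequency gap. These results are not part of Theorems \ref{t:reg} and \ref{t:ex}, and we do not reprove them.
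\end{remark}

\subsection{Notation}
We write $d=n+1$, and $|U|$ for Lebesgue measure. The symbols $\E(u;U)$ and $\V(u;U)$ denote the integrals over $U$, and $e$ denotes the infimum of the problem at hand. It is finite by Lemma \ref{l:finite}. Differential inequalities are understood in the sense of distributions. The constant $C$ may change from line to line.

\section{Lipschitz regularity and monotonicity for balanced solutions}\label{s:lip}

The spanning condition does not enter this section or the next. Let $O\subset\R^d$ be open and let $v\in C^0(O;[0,\infty))\cap W^{1,2}_\loc(O)$. A {\bf phase} of $v$ in a ball $B\cc O$ is a connected component of $B\cap\{v>0\}$, or the empty set. For a phase $A$ we put
\[
s_A=v\quad\text{in }A,\qquad s_A=-v\quad\text{in }B\setminus A.
\]
Near each point of $B$, the function $(v-\e)_+\mathbf 1_A$ agrees with $(v-\e)_+$ or with $0$. Letting $\e\to0$ shows that $s_A\in W^{1,2}(B)$ and $|\nabla s_A|=|\nabla v|$ a.e. Any segment from $A$ to $B\setminus A$ contains a zero of $v$. So the functions $s_A$ are equicontinuous, they inherit any Lipschitz bound for $v$ on a convex set, and
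\begin{equation}\label{e:segment}
\sup_A|s_A(x)-s_A(x+h)|\le|h|\int_0^1|\nabla v(x+th)|\,dt
\end{equation}
for every $h$ and a.e.\ $x\in B\cap(B-h)$.

Let $f:\R\to\R$ be odd, $K$-Lipschitz and differentiable at $0$, and let $G(t)=2\int_0^tf$.

\begin{definition}
We call $v$ a {\bf balanced solution} in $O$ if
\begin{equation}\label{e:bal}
\Delta s_A\le f(s_A)\quad\text{in }B,\qquad\text{for every ball $B\cc O$ and every phase $A$ in $B$},
\end{equation}
and if
\begin{equation}\label{e:inner}
\int\big(|\nabla v|^2+G(v)\big)\,{\rm div}X-2\nabla v\cdot DX\,\nabla v=0\qquad\text{for all }X\in C^1_c(O;\R^d).
\end{equation}
\end{definition}

The empty phase gives $\Delta v\ge f(v)$, and the other phases give the reverse inequality in $\{v>0\}$. Thus $\Delta v=f(v)$ in $\{v>0\}$. Testing this equation with $(v-\e)_+\vphi$ and letting $\e\to0$, we get
\begin{equation}\label{e:outer}
\int|\nabla v|^2\vphi+v\,\nabla v\cdot\nabla\vphi+vf(v)\,\vphi=0\qquad\text{for all }\vphi\in C^1_c(O).
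\end{equation}
A rescaling $v(x_0+r\,\cdot)/c$ is again a balanced solution, with $K$ replaced by $Kr^2$.

\subsection{The Lipschitz estimate}

\begin{theorem}[Lipschitz estimate]\label{t:lip}
If $v$ satisfies \eqref{e:bal}, $B_{4r}(x_0)\cc O$ and $Kr^2\le1$, then
\[
[v]_{{\rm Lip}(B_r(x_0))}\le C(d)\fint_{B_{4r}(x_0)}|\nabla v|.
\]
\end{theorem}

\begin{proof}
Take phases in $B_{4r}(x_0)$ and fix $|h|<r$. Consider on $B_{3r}(x_0)$ the continuous function
\[
\rho(x)=\sup_A|s_A(x)-s_A(x+h)|.
\]
It equals $|v(x)-v(x+h)|$ if $x$ and $x+h$ lie in the same phase, and $v(x)+v(x+h)$ otherwise. We claim that $e^{t/r}\rho(x)$ is subharmonic in $(x,t)\in B_{3r}(x_0)\times\R$.

It suffices to check the sub-mean value inequality on small balls around each point $(x_1,t_1)$. This is trivial if $\rho(x_1)=0$. Otherwise assume $v(x_1)\ge v(x_1+h)$, the other case being symmetric. Then $v(x_1)>0$. Let $A$ be the phase containing $x_1$ and let $g=s_A-s_A(\cdot+h)$, so that $g\le\rho$ and $g(x_1)=\rho(x_1)$. Near $x_1$ we have $g>0$ and $\Delta s_A=f(s_A)$. Hence, by \eqref{e:bal},
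\[
\Delta g\ge f(s_A)-f(s_A(\cdot+h))\ge-Kg\qquad\text{near }x_1.
\]
So $e^{t/r}g$ is subharmonic near $(x_1,t_1)$ and touches $e^{t/r}\rho$ from below there. This proves the claim.

For $x\in B_r(x_0)$, the mean value inequality and \eqref{e:segment} now give
\[
|v(x)-v(x+h)|\le\rho(x)\le C\fint_{B_r(x)}\rho\le C|h|\fint_{B_{4r}(x_0)}|\nabla v|.\qedhere
\]
\end{proof}

\subsection{The frequency}
From here to the end of Section \ref{s:fb}, $O$ is connected and $v\not\equiv0$ is a balanced solution in $O$. Let $\phi(x)=(1-|x|^2)_+$. For $B_r(x_0)\cc O$ put $v_r=v(x_0+r\,\cdot)$ and
\[
H(x_0,r)=\int v_r^2\,\phi,\qquad D(x_0,r)=\frac14\int|\nabla v_r|^2\phi^2,\qquad N=\frac DH.
\]

\begin{lemma}[Monotonicity and unique continuation]\label{l:freq}
The set $\{v=0\}$ has empty interior, so $H>0$. For a suitable $C=C(d)$, the function $\widetilde N=e^{CKr^2}(1+N)-1$ satisfies
\begin{equation}\label{e:freq}
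r\,\partial_r\widetilde N\ge\frac2H\int(x\cdot\nabla v_r-Nv_r)^2\phi,\qquad\text{and}\qquad|r\,\partial_r\log H-2N|\le CKr^2.
\end{equation}
In particular, the limit $N(x_0,0^+)$ exists.
\end{lemma}

\begin{proof}
Let $I=\int v_r(x\cdot\nabla v_r)\phi$ and $J=\int(x\cdot\nabla v_r)^2\phi$. Differentiation gives
\[
rH'=2I,\qquad 4rD'=\int|\nabla v_r|^2\big((2-d)\phi^2+4|x|^2\phi\big).
\]
Apply \eqref{e:outer} and \eqref{e:inner} to $v_r$, with $\vphi=\phi^2$ and $X=\phi^2x$. Since $\nabla\phi^2=-4\phi x$ and $|tf(t)|,|G(t)|\le Kt^2$, we obtain
\[
I=D+{\rm O}(Kr^2H),\qquad rD'=2J+{\rm O}(Kr^2H).
\]
Wherever $H>0$, it follows that
\[
rN'=\frac{2(J-NI)}H+{\rm O}(Kr^2)=\frac2H\int(x\cdot\nabla v_r-Nv_r)^2\phi+{\rm O}\big(Kr^2(1+N)\big).
\]
This proves \eqref{e:freq} there.

Suppose that $H(x_0,r_0)>0$, and let $(r_1,r_0]$ be the largest interval on which $H(x_0,\cdot)>0$. On it $N$ is bounded, and hence so is $r\,\partial_r\log H$. This forces $r_1=0$. Consequently, if $v$ vanishes near $x_0$, then it vanishes in every ball $B_{r_0}(x_0)\cc O$. The interior of $\{v=0\}$ is thus relatively closed in $O$, and so it is empty.
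\end{proof}

\subsection{Tangent functions}

\begin{lemma}[Tangent functions]\label{l:tangent}
Let $v(x_0)=0$, $\alpha=N(x_0,0^+)$ and $r_k\to0$. Along a subsequence, the functions $v_k=v(x_0+r_k\,\cdot)/H(x_0,r_k)^{1/2}$ converge locally uniformly in $\R^d$ to a {\bf tangent function} $w\not\equiv0$ with the following properties.
\begin{enumerate}
\item[(a)] $w$ is harmonic in $\{w>0\}$. If $w(p)>0$, there is a continuous superharmonic function $s$ on $\R^d$ with $|s|=w$ and $s(p)>0$.
\item[(b)] $w$ is homogeneous of degree $\alpha$, and $\alpha>0$.
\item[(c)] If $y_k\to y$ and $N(x_0+r_ky_k,0^+)\to\alpha$, then $w(\cdot+ty)=w$ for all $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:freq}, for each $R\ge1$ both $H(x_0,Rr_k)$ and $D(x_0,Rr_k)$ are at most a constant times $H(x_0,r_k)$ when $k$ is large. So $\nabla v_k$ is bounded in $L^2_\loc$, and by Theorem \ref{t:lip} the $v_k$ are locally equi-Lipschitz. As $v_k(0)=0$, a subsequence converges locally uniformly and weakly in $W^{1,2}_\loc$. The limit satisfies $w(0)=0$ and $\int w^2\phi=1$.

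The first part of (a) follows from the equation in $\{v_k>0\}$. For the second, fix a ball $B$ around $x_0$ and let $A_k$ be the phase of $v$ in $B$ containing $x_0+r_kp$. Rescale $s_{A_k}$ in the same way as $v$. These functions are locally equi-Lipschitz, have modulus $v_k$, and have Laplacian at most $Kr_k^2v_k$. Any subsequential limit is the required $s$.

Now let $y_k$ be as in (c) and put $x_k=x_0+r_ky_k$. For fixed small $r$ we have $\widetilde N(x_k,r)\to\widetilde N(x_0,r)$, and this limit tends to $\alpha$ as $r\to0$. By monotonicity, for each $R$ we get $\widetilde N(x_k,\cdot)\to\alpha$ uniformly on $(0,2Rr_k]$. Integrating \eqref{e:freq} over $[Rr_k,2Rr_k]$, we find radii $\rho_k$ in this interval at which the right side of the first inequality, centered at $x_k$, tends to $0$. Since the $v_k$ are locally bounded, $H(x_k,\rho_k)/H(x_0,r_k)$ is bounded. Therefore
\[
\int_{B_{R/2}(y_k)}\big((x-y_k)\cdot\nabla v_k-\alpha v_k\big)^2\to0,
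\]
and so $(x-y)\cdot\nabla w=\alpha w$ a.e.\ in $\R^d$. The choice $y_k=0$ gives homogeneity, and $\alpha>0$ because $w$ is continuous and $w(0)=0$. Subtracting the identities for $0$ and $y$ gives $y\cdot\nabla w=0$.
\end{proof}

\begin{lemma}[Tangent functions of two variables]\label{l:planar}
If a tangent function depends only on $(x_1,x_2)=(r\cos\theta,r\sin\theta)$, then $w=c\,r^\alpha|\sin\alpha(\theta-\theta_0)|$ for some $c>0$ and $\theta_0$. If it depends on one variable only, then $w=c|x\cdot\nu|$ for a unit vector $\nu$.
\end{lemma}

\begin{proof}
Write $w=r^\alpha g(\theta)$, $\theta\in\R$. Then $g''+\alpha^2g=0$ where $g>0$, so on each component of $\{g>0\}$ the graph of $g$ is a sine arch of length $\pi/\alpha$. Fix one arch, and take $s$ from Lemma \ref{l:tangent}(a) positive on it. Being continuous with $|s|=w$, it has the form $s=r^\alpha\sigma(\theta)$, and $\sigma''+\alpha^2\sigma\le0$. Thus $\sigma'$ can only jump downward. So $\sigma$ becomes negative past either end of the arch, at least as steeply as it arrived. Each arch is therefore adjacent, on both sides, to arches which are at least as high. It follows that the arches fill the line and have equal heights.

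Finally, $|\nabla w|=c\alpha r^{\alpha-1}$ a.e., and this depends on one variable only if $\alpha=1$.
\end{proof}

\section{Structure of the free boundary}\label{s:fb}

Let $\Rcal$ be the set of zeros $x$ of $v$ near which $v=|s|$ for some $C^2$ solution of $\Delta s=f(s)$ with $\nabla s(x)\ne0$. This set is relatively open in $\{v=0\}$, so the singular set $\Scal=\{v=0\}\setminus\Rcal$ is closed in $O$.

\begin{theorem}[Free boundary of a balanced solution]\label{t:fb}
The set $\Rcal$ is an analytic hypersurface and $\dim_{\mathcal H}\Scal\le n-1$. If $n=1$, then $\Scal$ is locally finite. Near each $x_0\in\Scal$ the set $\{v=0\}$ then consists of $m\ge3$ arcs issuing from $x_0$. They are analytic away from $x_0$ and $C^1$ up to $x_0$, and consecutive arcs form angles $2\pi/m$.
\end{theorem}

\subsection{Flat points are regular}

\begin{proposition}[Clean-up]\label{p:clean}
There is $\e=\e(d)>0$ with the following property. If $B_2\cc O$, $K\le\e$ and $\big|v-|x_d|\big|\le\e$ in $B_2$, then $\Scal\cap B_{1/2}=\varnothing$.
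\end{proposition}

\begin{proof}
Constants in this proof depend only on $d$. We take phases in $B_2$, and note that $|f(s_A)|\le3\e$.

\step{Step 1 (two barriers)} The sets $B_2\cap\{\pm x_d>\e\}$ lie in phases $A_\pm$. These are distinct. Otherwise $s_{A_+}\ge|x_d|-3\e$ and $s_{A_+}(0)\le\e$, which for small $\e$ contradicts the mean value inequality for $\Delta s_{A_+}\le3\e$. Put $a=s_{A_+}$ and $b=-s_{A_-}$. Then
\[
\Delta a\le f(a)\le3\e,\qquad\Delta b\ge f(b)\ge-3\e,\qquad|a-x_d|\le3\e,\qquad|b-x_d|\le3\e.
\]
Moreover $a=b$ in $A_+\cup A_-$, while $a=-v$ and $b=v$ elsewhere. Hence
\begin{equation}\label{e:ab}
a<0<b\qquad\text{wherever }a\ne b.
\end{equation}

\step{Step 2 ($a=b$ in $B_1$)} Fix $y\in B_1$. Let $r_k=4^{-k}$ and $B^k=B_{r_k}(y)$, and let $h_k$ be the harmonic function in $B^k$ with boundary values $a$. Put
\[
\delta_k=r_k^{-1}\sup_{B^k}(b-a)+\e r_k,
\]
so that $\delta_0\le7\e$. By the maximum principle,
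\begin{equation}\label{e:trap}
h_k-\delta_kr_k\le a\le b\le h_k+\delta_kr_k\qquad\text{in }B^k.
\end{equation}
In particular $|h_{k+1}-h_k|\le\delta_kr_k$ in $B^{k+1}$. Also $|h_0-x_d|\le3\e$. Interior estimates for harmonic functions give
\begin{equation}\label{e:slope}
|\partial_dh_k-1|\le C(\e+\delta_0+\dots+\delta_{k-1})\qquad\text{in }B_{r_k/2}(y).
\end{equation}

Suppose that the right side of \eqref{e:slope} is at most $1/2$. By \eqref{e:ab} and \eqref{e:trap}, we have $|h_k|\le\delta_kr_k$ wherever $a\ne b$. Hence $\{a\ne b\}\cap B_{r_k/2}(y)$ has measure at most $C\delta_kr_k^d$. Now $0\le b-a\le\delta_kr_k$ in $B^k$ and $\Delta(b-a)\ge-6\e$. The mean value inequality on balls of radius $r_k/4$ centered in $B^{k+1}$ yields
\[
\delta_{k+1}\le C_1\big(\delta_k^2+4^{-k}\e\big).
\]
Let $M=\max\{7,4C_1\}$. Take $\e$ so small that $C_1M\e\le1/4$ and $C(1+2M)\e\le1/2$, with $C$ as in \eqref{e:slope}. Induction then gives $\delta_k\le2^{-k}M\e$ for all $k$. Thus $a(y)=b(y)$.

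\step{Step 3 (conclusion)} In $B_1$ we now have $\Delta a=f(a)$ and $v=|a|$. Both $a-x_d$ and its Laplacian are bounded by $3\e$, so $\partial_da\ge1-C\e>0$ in $B_{1/2}$.
\end{proof}

\begin{corollary}\label{c:clean}
Let $v_k\to w$ be as in Lemma \ref{l:tangent}. Suppose that $w=|h|$ near a point $y$, where $h$ is $C^1$, $h(y)=0$ and $\nabla h(y)\ne0$. Then some fixed neighborhood of $y$ contains no singular point of $v_k$ for large $k$.
\end{corollary}

\begin{proof}
For a fixed small $\rho$ and all large $k$, Proposition \ref{p:clean} applies to a rotation of $v_k(y+\rho\,\cdot)/(\rho|\nabla h(y)|)$.
\end{proof}

\subsection{Analyticity}
The next lemma requires no smoothness of $f$ beyond the Lipschitz bound.

\begin{lemma}[Regular level sets]\label{l:analytic}
If $\Delta s=f(s)$ near $0$, $s(0)=0$ and $\partial_ds(0)\ne0$, then $\{s=0\}$ is an analytic graph near $0$.
\end{lemma}

\begin{proof}
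By Schauder theory, $s$ is $C^{2,3/4}$. On a small closed ball $\overline B$ around the origin define $\psi\in C^{2,3/4}(\overline B)$ by $s(x',\psi(x',t))=t$. It solves the elliptic equation
\[
Q(\psi):=\Delta'\psi-2\frac{\nabla'\psi\cdot\nabla'\psi_t}{\psi_t}+\frac{1+|\nabla'\psi|^2}{\psi_t^2}\psi_{tt}+f(t)\psi_t=0.
\]
Fix $\eta\in C^\infty_c(B)$ with $\eta(0)=1$. For small $p\in\R^n$ let $\Theta_p(x',t)=(x'+\eta(x',t)p,\,t)$ and
\[
Q_p(\xi)=Q(\xi\circ\Theta_p^{-1})\circ\Theta_p.
\]
Since $\Theta_p$ preserves $t$, the chain rule expresses $Q_p(\xi)$ as a rational function of $p$, $\nabla\xi$ and $D^2\xi$ with fixed Lipschitz coefficients. So $(p,\xi)\mapsto Q_p(\xi)$ is analytic near $(0,\psi)$, as a map from $\R^n\times\{\xi\in C^{2,1/2}(\overline B):\xi=\psi\text{ on }\partial B\}$ to $C^{0,1/2}(\overline B)$.

Its derivative in $\xi$ at $(0,\psi)$ is a uniformly elliptic operator with H\"older coefficients and no zeroth order term. It is therefore invertible under zero boundary conditions \cite[Theorem 6.14]{GT}. We have $Q_p(\psi\circ\Theta_p)=0$, and $\psi\circ\Theta_p\to\psi$ in $C^{2,1/2}$ as $p\to0$. By the analytic implicit function theorem, $p\mapsto\psi\circ\Theta_p$ is analytic. Evaluating at the origin shows that $p\mapsto\psi(p,0)$ is analytic.
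\end{proof}

\subsection{Proof of Theorem \ref{t:fb}}
In the plane we use the following theorem of Hartman and Wintner \cite{HW53}. {\it Let $z$ be a $C^2$ solution of $\Delta z=qz$ near $0\in\mathbb C$, with $q$ continuous and $z(0)=0$. Unless $z$ vanishes identically near $0$, there are an integer $m\ge1$ and $c\in\mathbb C\setminus\{0\}$ such that}
\begin{equation}\label{e:HW}
\nabla z(\zeta)=\nabla\,{\rm Re}(c\,\zeta^m)+{\rm o}(|\zeta|^{m-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:fb}]
The analyticity of $\Rcal$ is Lemma \ref{l:analytic}.

\step{Step 1 (dimension of $\Scal$)} Let $x_0\in\Scal$. By Lemma \ref{l:planar} and Corollary \ref{c:clean}, no tangent function at $x_0$ depends on one variable only. So the directions along which such a function is invariant form a subspace of dimension at most $n-1$.

Fix $\delta\in(0,1)$. We claim that there is an integer $j=j(x_0)$ such that, for every $r<1/j$, the set
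\[
\{x\in B_r(x_0):|N(x,0^+)-N(x_0,0^+)|<1/j\}
\]
lies within distance $\delta r$ of some $(n-1)$-plane through $x_0$. If not, choose a radius $r_j<1/j$ violating this for each $j$, and a tangent function $w$ along a subsequence. Let $L$ be an $(n-1)$-dimensional subspace containing the invariant directions of $w$. There are points $y_j\in B_1$ with $\dist(y_j,L)\ge\delta$ and $N(x_0+r_jy_j,0^+)\to N(x_0,0^+)$. This contradicts Lemma \ref{l:tangent}(c).

Split $\Scal$ into countably many sets $S$, on each of which $j(x)$ and $\lfloor j(x)N(x,0^+)\rfloor$ are constant. For $x\in S$ and $r<1/j$, the claim shows that $S\cap B_r(x)$ is covered by $C(d)\delta^{1-n}$ balls of radius $\delta r$ centered in $S$. Iterating this covering gives $\mathcal H^\beta(S)=0$ whenever $C(d)\delta^{\beta+1-n}<1$. For any $\beta>n-1$ this holds with $\delta$ small, so $\mathcal H^\beta(\Scal)=0$.

\step{Step 2 (if $n=1$, then $\Scal$ is locally finite)} Suppose that singular points $x_k\ne x_0$ converge to $x_0\in O$. Blow up at $x_0$ with $r_k=|x_k-x_0|$. Along a subsequence, $(x_k-x_0)/r_k$ tends to a zero $y\in\partial B_1$ of a tangent function $w$. By Lemma \ref{l:planar}, Corollary \ref{c:clean} applies at $y$. This is a contradiction.

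\step{Step 3 (equal angles)} Let $n=1$, and let $x_0=0$ be singular. Near each point of a small punctured disc, $v=|s|$ for a $C^2$ solution $s$ which is unique up to sign. The germs $\pm s$ form a two-sheeted covering of the punctured disc, and its pullback by $\zeta\mapsto\zeta^2$ is trivial. So there is a function $z$ on a punctured disc with
\[
|z(\zeta)|=v(\zeta^2),\qquad\Delta z=4|\zeta|^2f(z).
\]
Since $z\to0$ at the origin, the singularity is removable. The coefficient $q=4|\zeta|^2f(z)/z$ is continuous, so \eqref{e:HW} holds.

In polar coordinates $(\rho,\theta)$ it follows that $\rho^{-m}z\to{\rm Re}(ce^{im\theta})$ in $C^1$ as a function of $\theta$. By the implicit function theorem, $\{z=0\}$ consists near $0$ of $2m$ arcs $\theta=\theta_i(\rho)$. The limits $\theta_i(0^+)$ are equally spaced, and $\rho\,\theta_i'\to0$ by \eqref{e:HW}. The map $\zeta\mapsto\zeta^2$ identifies opposite arcs, which leaves $m$ arcs with angles $2\pi/m$. They lie in $\Rcal$ away from the origin.

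Finally, $m\ne1$ because $v$ is Lipschitz. Also $m\ne2$, since otherwise the tangent functions at $0$ would have the form $c|x\cdot\nu|$.
\end{proof}

\section{Minimizers: proofs of Theorems \ref{t:reg} and \ref{t:ex}}\label{s:min}

\subsection{Sign-flip competitors}

\begin{lemma}[Rerouting]\label{l:reroute}
Let $u\in\A$, let $A$ be a phase of $v=1-u$ in a ball $B\cc\Om$, and let $0\le\vphi\in C^\infty_c(B)$. Define $\tilde u=(1-|s_A+\vphi|)_+$ in $B$ and $\tilde u=u$ elsewhere. Then $\tilde u\in\A$.
\end{lemma}

\begin{proof}
Only the spanning property needs proof. Suppose that $\gamma\in\C$ misses $\{\tilde u=1\}$. After a small translation, we may assume that $\gamma$ is transversal to $\partial B$. It is not contained in $B$, by \eqref{HC}. So $\gamma\cap B$ is a finite union of disjoint arcs with endpoints on $\partial B$, and $v>0$ on $\gamma\setminus B$.

On each arc, $s_A+\vphi$ has a constant sign. A negative arc satisfies $s_A<0$, so it lies in $\{v>0\}\setminus A$. A positive arc satisfies $s_A>0$ near its two endpoints, where $\vphi=0$. So both of its ends lie in the connected open set $A$.

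Replace each positive arc by a smooth arc in $A$ with the same two ends. The new loop misses $\{v=0\}$, and it is homotopic to $\gamma$ because $\overline B\subset\Om$ is convex. If the new arcs can be chosen embedded and pairwise disjoint, then this loop belongs to $\C$, contradicting $u\in\A$.

For $n\ge2$ such a choice is possible by general position. For $n=1$ we choose the arcs one at a time. Suppose that disjoint embedded arcs $\sigma_1,\dots,\sigma_j\subset A$ have been chosen. They cut the disc $B$ into $j+1$ regions. The arcs of $\gamma$ are disjoint, so no $\sigma_i$ separates the endpoints of the next positive arc. Both of its ends therefore lie in one region $U$. Moreover, $A\cap U$ is connected. Indeed, a path in $A$ which leaves $U$ across $\sigma_i$ can return only across $\sigma_i$. Since $A$ is open and contains $\sigma_i$, this excursion can be replaced by a path in $A\cap U$ running alongside $\sigma_i$. So we can choose an embedded arc $\sigma_{j+1}\subset A\cap U$.
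\end{proof}

\subsection{Regularity of minimizers: proof of Theorem \ref{t:reg}}

\begin{proposition}[Euler--Lagrange conditions]\label{p:EL}
Let $u$ minimize \eqref{P1} or \eqref{P2}, and suppose that $u$ is not locally constant. Then $v=1-u$ is a balanced solution in $\Om$, with
\[
f=G'/2,\qquad G(t)=\Phi\big((1-|t|)_+\big)-\Phi(1),\qquad\Phi=F-\lambda V
\]
for some $\lambda\in\R$.
\end{proposition}

\begin{proof}
By \eqref{H1} and \eqref{H2}, $f$ is odd, Lipschitz and differentiable at $0$. For small $t>0$, let $u_t$ be either the competitor of Lemma \ref{l:reroute} with $t\vphi$ in place of $\vphi$, or $u\circ({\rm id}+tX)^{-1}$ with $X\in C^\infty_c(\Om;\R^d)$. In the second case $u_t\in\A$ because $\C$ is closed under homotopy. In both cases $u_t=u$ outside a fixed compact set, $u_t\to u$ in $W^{1,2}_\loc$, and $\int_\Om V(u_t)-V(u)={\rm O}(t)$. We claim that
\begin{equation}\label{e:first}
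\int_\Om|\nabla u_t|^2-|\nabla u|^2+\Phi(u_t)-\Phi(u)\ge-{\rm o}(t).
\end{equation}
For \eqref{P1} this is minimality, with $\lambda=0$. For \eqref{P2}, use Lemma \ref{l:volume} to choose $\chi$ with $\D(u)>0$, and set $\lambda=\lambda(u)$. Then $\D(u_t)\to\D(u)$ and $\lambda(u_t)\to\lambda$, so \eqref{e:first} follows from \eqref{e:volume} with $w=u_t$.

For the first family, the left side of \eqref{e:first} is at most
\[
\int_B|\nabla(s_A+t\vphi)|^2-|\nabla s_A|^2+G(s_A+t\vphi)-G(s_A).
\]
Dividing by $t$ and letting $t\to0$ gives \eqref{e:bal}. The second family, with $\pm X$, gives \eqref{e:inner} by a change of variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
There is nothing to prove if $u$ is locally constant. Otherwise Proposition \ref{p:EL} applies. Part (i) is then Theorem \ref{t:lip}. Part (ii) follows from Lemma \ref{l:freq} and Theorem \ref{t:fb}, applied in each component of $\Om$ on which $v\not\equiv0$.
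\end{proof}

\subsection{Existence of minimizers: proof of Theorem \ref{t:ex}}

\begin{proposition}[Limits of minimizing sequences]\label{p:limit}
Let $u_k$ be a minimizing sequence for \eqref{P2}, or for \eqref{P1} under \eqref{HF}. Then a subsequence converges a.e.\ and weakly in $W^{1,2}_\loc(\Om)$ to a function $u\in\A$ which tends to $0$ at infinity and satisfies $\E(u)\le e$.
\end{proposition}

\begin{proof}
The energy bound gives a limit $u$, and $\E(u)\le e$ by lower semicontinuity. Write $v_k=1-u_k$ and $v=1-u$.

\step{Step 1 (superlevel sets)} We claim that $|\{u>t\}|<\infty$ for every $t>0$. By Fatou's lemma, it suffices to bound $|\{u_k>t\}|$ uniformly in $k$. For \eqref{P2} this is Chebyshev's inequality.

For \eqref{P1}, let $g_k=\eta u_k$, where $\eta$ is a cutoff vanishing near $\wire$ and equal to $1$ outside a ball. Then $\nabla g_k$ is bounded in $L^2(\R^d)$. If $n\ge2$, apply the Sobolev inequality to the compactly supported function $(g_k-t/2)_+$. If $n=1$, \eqref{HF} provides an interval $[a,b]\subset(0,t)$ on which $F>0$, so $|\{a<g_k<b\}|$ is bounded. The compactly supported functions $\min\{(g_k-a)_+,b-a\}$ then have gradients bounded in $L^1(\R^2)$. By the Sobolev inequality they are bounded in $L^2$, and the claim follows.

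Consequently, for each $r>0$,
\begin{equation}\label{e:far}
\fint_{B_r(x)}|v-1|\to0\qquad\text{as }|x|\to\infty.
\end{equation}
If $u$ is locally constant, then it is continuous and vanishes near infinity, and we may go to Step 4. We assume in Steps 2 and 3 that it is not.

\step{Step 2 (inequalities in the limit)} Let $B\cc\Om$ be a ball, let $0\le\vphi\in C^\infty_c(B)$, and let $A_k$ be phases of $v_k$ in $B$. We write $s_k$ for the corresponding signed functions. Let $z_k$ be either $s_k+t\vphi$ or $(1-t\vphi)v_k$, with $t>0$ small, and let $\tilde u_k=(1-|z_k|)_+$ in $B$ and $\tilde u_k=u_k$ elsewhere. Then $|\tilde u_k-u_k|\le t\vphi$. Also $\tilde u_k\in\A$: in the first case by Lemma \ref{l:reroute}, and in the second because the $1$-level set is unchanged.

For \eqref{P1} we have $e\le\E(\tilde u_k)$. For \eqref{P2}, fix $\chi$ with $\D(u)>0$ as in Lemma \ref{l:volume}. By Fatou's lemma, $\D(\tilde u_k)\ge\D(u)/2$ for small $t$ and large $k$, and \eqref{e:volume} gives $e\le\E(\tilde u_k)+C|1-\V(\tilde u_k)|$. Since $F$ and $V$ are Lipschitz and $\E(u_k)\to e$, in both problems
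\[
\limsup_{k\to\infty}\int_B|\nabla v_k|^2-|\nabla z_k|^2\le2\Lambda t\int_B\vphi
\]
for small $t$, where $\Lambda$ does not depend on $B$, $\vphi$ or $A_k$. Divide by $2t$ and let $t\to0$. The two choices of $z_k$ give
\begin{gather}
\Delta s\le\Lambda\quad\text{in $B$,\qquad for every weak limit point $s$ of $s_k$},\label{e:limsuper}\\
\limsup_{k\to\infty}\int|\nabla v_k|^2\vphi\le\frac12\int v^2\Delta\vphi+\Lambda\int\vphi.\label{e:cacc}
\end{gather}

\step{Step 3 (continuity and decay)} Taking $A_k=\varnothing$ in \eqref{e:limsuper} gives $\Delta v\ge-\Lambda$. So $v$ has an upper semicontinuous representative with $v(x)=\lim_{r\to0}\fint_{B_r(x)}v$ everywhere. These two properties imply that $\fint_{B_r(x)}|v-v(x)|\to0$ at every $x$.

Let $B_{2r}(x)\cc\Om$, $B=B_r(x)$ and $c\in[0,1]$, and put
\[
\omega=\fint_{B_{2r}(x)}|v-c|+\Lambda r^2.
\]
Use \eqref{e:cacc} with a standard cutoff between $B$ and $B_{2r}(x)$. Since $\int c^2\Delta\vphi=0$, we get
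\[
\limsup_{k\to\infty}\ r^2\fint_B|\nabla v_k|^2\le C\omega.
\]
For $y\in B$, let $A(y)$ be the phase of $v_k$ in $B$ containing $y$, or the empty phase if $v_k(y)=0$. Then $s_{A(y)}(y)=v_k(y)$, so by \eqref{e:segment}
\[
s_{A(y)}(z)\ge v_k(y)-|z-y|\int_0^1|\nabla v_k(y+t(z-y))|\,dt\qquad\text{for a.e.\ }(y,z)\in B\times B.
\]
Average over $y$ and $z$, as in the usual proof of Poincar\'e's inequality. We find a phase $A_k$ with
\[
\fint_Bs_{A_k}\ge\fint_Bv_k-Cr\fint_B|\nabla v_k|.
\]
A weak limit point $s$ of these functions satisfies
\[
s\le v,\qquad\Delta s\le\Lambda,\qquad\fint_Bs\ge c-C(\omega+\sqrt\omega).
\]
By the mean value inequality for $s$, every $y\in B$ satisfies $v(y)\ge\fint_{B_{r-|y-x|}(y)}s-\Lambda r^2$. Hence
\begin{equation}\label{e:lsc}
\liminf_{y\to x}v(y)\ge c-C(d)(\omega+\sqrt\omega).
\end{equation}
Taking $c=v(x)$ and letting $r\to0$ shows that $v$ is lower semicontinuous, and thus continuous. Now take $c=1$ in \eqref{e:lsc}, let $|x|\to\infty$ using \eqref{e:far}, and then let $r\to0$. This shows that $v\to1$ at infinity.

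\step{Step 4 (spanning)} Suppose that $v>0$ on some $\gamma\in\C$. Then $v>c>0$ on an open set $U\cc\Om$ containing all the translates $\gamma+p$ with $|p|<\delta$. The functions $g_k=(c-v_k)_+^2$ tend to $0$ in $W^{1,1}(U)$. But these translates belong to $\C$, so $g_k$ takes the value $c^2$ on each of them. Hence
\[
c^2\le\fint_{\gamma+p}g_k\,d\mathcal H^1+\int_{\gamma+p}|\nabla g_k|\,d\mathcal H^1\qquad\text{for a.e.\ }p\in B_\delta.
\]
Integrating in $p$ and letting $k\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
For \eqref{P1}, the function $u$ of Proposition \ref{p:limit} is a minimizer. For \eqref{P2}, we have $m:=\V(u)\le1$ by Fatou's lemma, and $u$ is a minimizer if $m=1$. Suppose that $m<1$. By \eqref{H4}, for small $t$ we have $V\le\kappa(t)F$ on $[0,t]$, where $\kappa(t)\to0$ as $t\to0$.

\step{Step 1 (collecting the lost volume)} We construct a continuous $w:\R^d\to[0,1]$, tending to $0$ at infinity, such that
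\begin{equation}\label{e:bubble}
\V(w;\R^d)=1-m,\qquad\E(w;\R^d)\le e-\E(u).
\end{equation}
Choose $R_j\to\infty$ with $\wire\subset B_{R_j}$ and $u<1/j$ outside $B_{R_j}$. Let $\eta_j=\min\{(|x|-R_j)_+,1\}$ and $U_j=B_{R_j+1}\setminus B_{R_j}$. For fixed $j$ we have $|U_j\cap\{u_k>1/j\}|\to0$ as $k\to\infty$. Hence
\[
\E\big(\eta_ju_k;\{\eta_ju_k>1/j\}\big)\le\E(u_k;\R^d\setminus B_{R_j})+{\rm o}(1)\le e-\E(u;\Om\cap B_{R_j})+{\rm o}(1).
\]
Also $\V(u_k;\Om\cap B_R)\to\V(u;\Om\cap B_R)$ for each $R$, by dominated convergence. So if $k(j)\to\infty$ fast enough, then $\V(u_{k(j)};U_j)\to0$ and $\V(u_{k(j)};\R^d\setminus B_{R_j+1})\to1-m$, and the functions $g_j=\eta_ju_{k(j)}$ satisfy
\begin{equation}\label{e:tails}
\begin{gathered}
\limsup_j\E(g_j;\{g_j>1/j\})\le e-\E(u),\qquad\V(g_j;\R^d)\to1-m,\\
\limsup_j\V(g_j;\{g_j\le t\})\le\kappa(t)\,e\qquad\text{for small }t>0.
\end{gathered}
\end{equation}
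The symmetric decreasing rearrangements $g_j^*$ also satisfy \eqref{e:tails}. This follows from equimeasurability and the P\'olya--Szeg\H o inequality $\|\nabla g^*\|_{L^2}\le\|\nabla g\|_{L^2}$, applied to $g=(g_j-1/j)_+$.

By Helly's theorem, a subsequence of $g_j^*$ converges a.e.\ to a radially nonincreasing function $w$. For each $t>0$, the volume bound places all the sets $\{g_j^*>t\}$ in one ball. So $w\to0$ at infinity, and the last line of \eqref{e:tails} gives $\V(w;\R^d)=1-m$. Since $\max\{g_j^*,1/j\}\to w$ as well, lower semicontinuity and Fatou's lemma give the energy bound in \eqref{e:bubble}. Finally, a bounded, radially monotone Sobolev function has a continuous representative.

\step{Step 2 (putting it back)} Let $w_l=w(\cdot-le_1)$, where $e_1$ is the first coordinate vector, and let $\bar u_l=\max\{u,w_l\}\in\A$. Put $z_l=\min\{u,w_l\}$ in $\Om$ and $z_l=w_l$ on $\wire$. Both $u$ and $w$ tend to $0$ at infinity, so $t_l:=\sup z_l\to0$ as $l\to\infty$. With $\delta_l=\int V(z_l)$ and $\e_l=\int F(z_l)$, \eqref{e:bubble} gives
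\[
\V(\bar u_l)=1-\delta_l,\qquad\E(\bar u_l)\le e-\e_l,\qquad\delta_l\le\kappa(t_l)\,\e_l\le\kappa(t_l)\,e.
\]
The function $w$ is not constant, so Lemma \ref{l:volume}(i) provides $\chi$ with $\int V'(w)\chi(w)>0$. As $\bar u_l(\cdot+le_1)\to w$ pointwise, Fatou's lemma bounds $\D(\bar u_l)$ from below for large $l$. Then \eqref{e:volume} gives $e\le\E(\bar u_l)+C\delta_l$, and so
\[
\e_l\le C\delta_l\le C\kappa(t_l)\,\e_l.
\]
For large $l$ this forces $\e_l=\delta_l=0$. Then $\bar u_l$ is a minimizer of \eqref{P2}.
\end{proof}

\appendix
\section{Variational estimates}\label{s:app}

\begin{lemma}[Finite infima]\label{l:finite}
The infima \eqref{P1} and \eqref{P2} are finite.
\end{lemma}

\begin{proof}
Let $\wire\subset B_R$ and $\delta>0$, and take a grid of cubes of diameter less than $\delta$. Let $Z$ be the union of $\partial B_R$, of $\{\dist(\cdot,\wire)\le\delta\}$, and of the part of the faces of the grid inside $B_R$. A loop which misses $Z$ lies either outside $\overline{B_R}$ or in a cube disjoint from $\wire$. By \eqref{HC} it is not in $\C$, so $Z$ is $\C$-spanning.

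Choose $\delta$ so small that $V(1)|Z\cap\Om|<1$. The functions $(1-\dist(\cdot,Z)/\ell)_+$ are Lipschitz, have bounded support, and belong to $\A$. As $\ell$ runs from $0$ to $\infty$, their volume varies continuously from $V(1)|Z\cap\Om|$ to $\infty$. So one of them is admissible for both problems.
\end{proof}

For $0\le\chi\in C^\infty_c((0,1))$ and $w$ with $\V(w)<\infty$ and $\E(w)<\infty$, we define
\[
\D(w)=\int_\Om V'(w)\chi(w),\qquad\lambda(w)=\frac1{\D(w)}\int_\Om2\chi'(w)|\nabla w|^2+F'(w)\chi(w),
\]
the latter when $\D(w)>0$.

\begin{lemma}[Adjusting the volume]\label{l:volume}
{\bf (i):} If $w\in W^{1,2}_\loc(O;[0,1])$ is not locally constant in an open set $O$, then $\int_OV'(w)\chi(w)>0$ for some $\chi$.

\smallskip
\noindent{\bf (ii):} Let $e$ be the infimum \eqref{P2}. Given $\chi$ and $c>0$, there are $\delta,C>0$ with the following property. If $w\in\A$ satisfies $\E(w)\le e+1$, $\D(w)\ge c$ and $|1-\V(w)|\le\delta$, then $|\lambda(w)|\le C$ and
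\begin{equation}\label{e:volume}
e\le\E(w)+\lambda(w)\big(1-\V(w)\big)+C|1-\V(w)|^2.
\end{equation}
\end{lemma}

\begin{proof}
If (i) failed, then $V'(w)=0$ a.e., since $V'\ge0$ and $V'(0)=V'(1)=0$. So $V(w)$ would be locally constant, and by \eqref{H3} so would $w$.

For (ii), let $w_\sigma=w+\sigma\chi(w)$. For small $|\sigma|$ it takes values in $[0,1]$ and has the same $1$-level set as $w$, so $w_\sigma\in\A$. It differs from $w$ only on $\{w\ge\min{\rm spt}\,\chi\}$, whose measure is bounded by Chebyshev's inequality. This bounds $|\lambda(w)|$, and Taylor's formula gives
\[
\V(w_\sigma)=\V(w)+\sigma\D(w)+{\rm O}(\sigma^2),\qquad\E(w_\sigma)=\E(w)+\sigma\lambda(w)\D(w)+{\rm O}(\sigma^2),
\]
uniformly in $w$. If $\delta$ is small, the intermediate value theorem yields $\sigma$ with $\V(w_\sigma)=1$ and $|\sigma|\le2|1-\V(w)|/c$. For this $\sigma$, the inequality $e\le\E(w_\sigma)$ gives \eqref{e:volume}.
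\end{proof}

\end{document}
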